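# Proof of chaos in the gravity model of network transport on the seven-node ring and on almost all larger rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gravity model describes flows of goods, money and people by a flux that grows with the sizes of both the source and the target. Simulations by Koike, Takayasu and Takayasu indicate that its network version is chaotic on rings with seven or more nodes, with irregular switching between leftward and rightward motion. In this study, such chaos is proved analytically for the rings with seven and nine nodes, and for all ring sizes outside a set of density zero. On an open set of parameters, every prescribed sequence of left and right jumps is performed by some solution. The number seven is explained by a resonance of two spatial modes that smaller rings cannot have. With six or fewer nodes, each node reverses its preferred direction of transport at most once, for all parameters and initial states.

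**Keywords:** chaos, networks, nonlinear transport, mode interaction

Trade between countries and movement between cities are commonly fitted by the gravity law, in which a flux is proportional to powers of the sizes of its two ends [1,2]. When these fluxes in turn change the sizes, the law defines a nonlinear dynamical system on a network, the gravity interaction model. Its stationary states undergo a transition from diffusion to localization [3,4] and can show hysteresis [5].

Koike, Takayasu and Takayasu [6] found numerically that the model also has chaotic solutions. They measured positive Lyapunov exponents on the nine-node ring, where a pattern jumps along the ring and switches direction irregularly. They located a chaotic region on the seven-node ring, and saw none on smaller rings. Chaos had also been observed in a different, discrete-time gravity model [7]. To our knowledge, no proof of chaos in the network model has been given. Two questions therefore remain: can the switching be established rigorously, including on large rings, and why does it begin at seven?

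In this letter, we answer both questions without numerical computation. We first locate the bifurcation point that generates the switching. We then state the existence of chaos and the ring sizes covered, and finally treat rings with $n\le6$. The proofs are in the Supplementary Material.

On a ring of $n$ nodes, the model is

$$
\dot x_j=\frac{x_j^\gamma\,x_{j-1}}{x_{j-2}^\gamma+x_j^\gamma}+\frac{x_j^\gamma\,x_{j+1}}{x_j^\gamma+x_{j+2}^\gamma}-(1+\nu)x_j+1,\qquad j\in\mathbb Z/n\mathbb Z, \tag{1}
$$

with sizes $x_j>0$, nonlinearity $\gamma>0$ and dissipation $\nu>0$. It commutes with reflections and with the rotation $S$ by one node. Write $c_k=\cos(2\pi k/n)$ and $s_k=\sin(2\pi k/n)$. The eigenvalues at the uniform state $x_j=1/\nu$ are [4]

$$
\lambda_k=c_k+\gamma(1-c_k^2)-1-\nu . \tag{2}
$$

This is quadratic in $c_k$, so two modes with $c_k\ne c_l$ can be neutral together only if $c_k+c_l=1/\gamma>0$. The mode $k=0$ is never neutral. Such a pair therefore requires $c_1+c_2>0$, that is, $n\ge7$. For every $n\ge7$, modes 1 and 2 are both neutral at

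$$
\gamma_n=\frac1{c_1+c_2},\qquad \nu_n=\gamma_n(1-c_1)(1-c_2). \tag{3}
$$

For example, $(\gamma_7,\nu_7)\approx(2.494,1.148)$ and $(\gamma_9,\nu_9)\approx(1.064,0.206)$.

For odd $n=2m+1\ge7$, the amplitude equations at this point first break continuous rotation symmetry at degree $m$. They do so through two coefficients $a$ and $b$, defined in Eq. (S2). We call $n$ *admissible* if

$$
a\ne0,\qquad 2(n-2)c_1a\ne3b. \tag{4}
$$

**Theorem 1.** *Let $n$ be admissible. Every neighborhood of $(\gamma_n,\nu_n)$ contains a nonempty open set of parameters with the following property. There is a compact set $\mathcal B$, with pairwise disjoint rotated copies $S^k\mathcal B$, such that for every sequence $(k_i)_{i\in\mathbb Z}$ with steps $k_{i+1}-k_i=\pm1$, some solution of Eq. (1) visits the copies in the order $S^{k_i}\mathcal B$. Periodic sequences of steps are realized by periodic solutions.*

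*The flow has a compact invariant set of positive topological entropy, and an ergodic measure with a positive Lyapunov exponent. The parameters can be chosen so that all these solutions stay arbitrarily close to the uniform state.*

**Theorem 2.** *The number $n=2m+1\ge7$ is admissible if $m$ is a prime or a power of two. This includes $n=7,9,11,15,17,23,27,33,35,39,47$. Moreover, the integers with no admissible divisor have natural density zero.*

Configurations of spatial period $d$ obey the equation of the $d$-node ring. Hence chaos on a ring implies chaos on all its multiples, and Eq. (1) is chaotic for almost every ring size.

The mechanism is as follows. Mode 2 grows slowly out of the uniform state. The discreteness of the ring makes it excite a tiny amount of mode 1. After a delay, mode 1 bursts and drives mode 2 back toward zero. For suitable parameters the orbit returns exactly to the uniform state, and symmetry gives $n$ such homoclinic orbits. Near the uniform state, a small error in the position of the pattern is amplified into a jump to the left or to the right.

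Several ingredients come from earlier work. The 1:2 resonance with continuous symmetry was analyzed in Refs. [8–11], and slow passage through an imperfect bifurcation in Ref. [12]. That symmetric families of homoclinic orbits generate shift dynamics is due to Matthies [13] and to Homburg, Jukes, Knobloch and Lamb [14]. Section 3 is an elementary topological version of their mechanism. What is new is the construction of the homoclinic orbits in Eq. (1), the proof of their nondegeneracy, and the arithmetic verification of Eq. (4) at arbitrarily high order.

Smaller rings behave differently. Node $j$ sends more to its larger neighbor, so its preferred direction is the sign of $x_{j+1}-x_{j-1}$.

**Theorem 3.** *Let $3\le n\le6$ and $\gamma,\nu>0$. Along any positive solution, each difference $x_{j+1}-x_{j-1}$ either vanishes identically or has at most one zero. Moreover, there are neighborhoods of $(\gamma,\nu)$ and of the uniform state in which every compact invariant set has zero entropy.*

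By contrast, constant steps in Theorem 1 give nonuniform solutions with $x(t+T)=S^{\pm1}x(t)$. In these, every node reverses its preference infinitely often. Thus seven is exactly the smallest ring size that permits sustained reversals, and also the smallest that permits chaos of arbitrarily small amplitude.

Our results leave several problems open. We do not show that the chaotic sets attract, or that they continue to the attractors computed in Ref. [6]. Some ring sizes are not covered, the first being 8, 10, 12 and 13. For any given odd size, Eq. (4) can be decided by a finite exact calculation. For $n\le6$, we have not excluded large-amplitude chaos in which all preferences stay fixed. The smallest chaotic network of arbitrary topology also remains unknown.

# Supplementary Material

## 1. Reduction to two modes

Put $v_j=\nu x_j-1$, $(Mv)_j=(v_{j+1}+v_{j-1})/2$ and $(Dv)_j=(v_{j+1}-v_{j-1})/2$. Node $j$ sends the fractions $\frac12[1\pm\tanh(\gamma D\log x)_j]$ of its outflow to $j\pm1$. Hence Eq. (1) becomes

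$$
\dot v=f(v)=(M-1-\nu)v-D\big[(1+v)\tanh\big(\gamma D\log(1+v)\big)\big]. \tag{S1}
$$

Let $n=2m+1\ge7$, $\zeta=e^{2\pi i/n}$ and $e_k=(\zeta^{kj})_j$. On $e_k$, the operators $M$ and $D$ have eigenvalues $c_k$ and $is_k$, which gives Eq. (2). At the point (3),

$$\lambda_k=-\gamma_n(c_k-c_1)(c_k-c_2),$$

which is negative unless $k\equiv\pm1,\pm2$. Since $s_1^2\neq s_2^2$, we may use $\mu=(\lambda_1,\lambda_2)$ as parameters.

The equivariant center manifold theorem [15] gives a local invariant manifold

$$v=z_1e_1+z_2e_2+\text{c.c.}+O(|z|^2),$$

whose remainder lies in the other modes. The reduced vector field $g(z;\mu)$ has any prescribed finite smoothness. It commutes with $S(z_1,z_2)=(\zeta z_1,\zeta^2z_2)$ and with complex conjugation, so its Taylor coefficients are real.

The quadratic part of $f$ is $-\gamma D[(v-Mv)Dv]$. At $\mu=0$, the quadratic part of $g$ is therefore

$$(-\kappa\bar z_1z_2,\ \kappa c_1z_1^2),\qquad \kappa=2\gamma_ns_1^2(1-c_1)>0 .$$

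Give $z_l$ weight $l$ and $\bar z_l$ weight $-l$. The monomials of $g_l$ have weight congruent to $l$ modulo $n$. Let $\langle g\rangle$ be the average of $g$ over the rotations $(e^{i\theta}z_1,e^{2i\theta}z_2)$. It retains the monomials of weight exactly $l$. The remaining monomials of least degree have weight $l-n$, so

$$
g-\langle g\rangle=\big(a\,\bar z_2^m,\ b\,\bar z_1\bar z_2^{m-1}\big)+O\big(|z|^m(|z|+|\mu|)\big). \tag{S2}
$$

This defines $a$ and $b$.

Set $\mu=(-\epsilon,\epsilon\eta)$ with $0<\eta<1$, and put $z_1=\pm\epsilon Z_1/(\kappa\sqrt{c_1})$ and $z_2=-\epsilon Z_2/\kappa$. Rescale time by $\epsilon$. With $\delta=\epsilon^{m-2}\le\epsilon$,

$$
\begin{aligned}
Z_1'&=-Z_1+\bar Z_1Z_2+\epsilon G_1+\delta\big(\alpha\bar Z_2^m+\epsilon E_1\big),\\
Z_2'&=\eta Z_2-Z_1^2+\epsilon G_2+\delta\big(\beta\bar Z_1\bar Z_2^{m-1}+\epsilon E_2\big).
\end{aligned}\tag{S3}
$$

On $|Z|\le10$, the fields $G$ and $E$ are uniformly bounded in $C^2$, with $G=O(|Z|^2)$, $E=O(|Z|^m)$ and $\partial_ZE=O(|Z|^{m-1})$. The field $G$ commutes with all rotations, so $G_1=0$ when $Z_1=0$.

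The scaling gives $(\alpha,\beta)=\mp(-\kappa)^{1-m}c_1^{-1/2}(c_1a,b)$. For admissible $n$ we can therefore choose the sign so that

$$
\alpha>0,\qquad 2(n-2)\alpha\ne3\beta. \tag{S4}
$$

## 2. A nondegenerate homoclinic orbit

Let $\Psi(Y)=Y-1-\ln Y$, and take

$$
\eta=\frac{\tau}{\ln(1/\delta)},\qquad \tau\in I=[\Psi(3/2),\Psi(5/2)].
$$

Define $Y_\tau\in[3/2,5/2]$ by $\Psi(Y_\tau)=\tau$. As $\epsilon\to0$, we have $\eta\to0$, while $\epsilon$ and $\delta$ are smaller than every power of $\eta$. All estimates below are uniform in $\tau$.

The real plane $Z=(X,Y)$ is invariant. On it,

$$
\begin{aligned}
X'&=(Y-1+O(\epsilon))X+\delta\alpha Y^m+O(\epsilon\delta|Z|^m),\\
Y'&=\eta Y-X^2+O(\epsilon|Z|^2).
\end{aligned}
$$

At $\epsilon=\eta=0$, orbits lie on circles centered at $(0,1)$. The orbit

$$
X_0=\operatorname{sech}t,\qquad Y_0=1-\tanh t
$$

lies in the strong stable manifold of the origin. Strong stable manifolds depend continuously on the vector field in the $C^1$ topology [16]. Hence the branch of $W^s(0)$ with $X>0$ crosses $Y=1$ downward at $X^s=1+o(1)$.

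**Lemma 1.** *The branch of $W^u(0)$ with $Y>0$ first crosses $Y=1$ downward at $X^u=Y_\tau-1+o(1)$, and this crossing is transverse.*

*Proof.* The branch is tangent to the $Y$ axis. As long as $|X|\le\eta Y$ and $Y\le3$, we have $Y'=\eta Y(1+O(\eta))$. Using $Y$ as the independent variable gives

$$
X(Y)=\frac{\delta\alpha}{\eta}\int_0^Y(1+O(\eta))\,u^{m-1}\exp\Big(\frac1\eta\int_u^YA\Big)du,
$$

where $A(Y)=[(Y-1)(1+O(\eta))+O(\epsilon)]/Y$. In particular $X>0$.

We have $A<0$ on $(0,1/2]$, and $A=d\Psi/dY+O(\eta)$ on $[1/2,3]$. Since $\Psi$ decreases on $(0,1]$, it follows that $X\le C\delta Y^m/\eta\ll\eta Y$ for $Y\le1$. For $Y\ge1$,

$$
C^{-1}\delta\,e^{\Psi(Y)/\eta}\le X\le C\delta\eta^{-1}e^{\Psi(Y)/\eta}.
$$

The upper bound uses $\Psi\ge0$, and the lower bound uses only $u\in[1-\eta,1]$. Thus $\eta\ln X=\Psi(Y)-\tau+o(1)$, and $X$ reaches $\eta Y$ at $Y=Y_\tau+o(1)$.

From then on, $X^2+(Y-1)^2$ changes at a rate $O(\eta)$. While $X\le1/4$ and $Y-1\ge2/5$, we have $X'\ge X/3$. So $X$ reaches $1/4$ within a time $O(\ln(1/\eta))$. During this time the distance from $(0,1)$ changes by $o(1)$, which preserves $Y-1\ge2/5$. The remaining passage to $Y=1$ takes bounded time and is a regular perturbation of the circle of radius $Y_\tau-1$. ∎

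Thus $\Delta(\tau)=X^u-X^s=Y_\tau-2+o(1)$ is continuous and changes sign on $I$. Each zero of $\Delta$ gives a homoclinic orbit $\Gamma$.

**Lemma 2.** *For small $\epsilon$, no nonzero purely imaginary solution of the variational equation along $\Gamma$ is tangent to both $W^u(0)$ and $W^s(0)$.*

*Proof.* We use a Melnikov-type integral. Put $t=0$ at the downward crossing. Imaginary variations $i\xi$ satisfy $\xi'=B\xi$, where

$$
B=\begin{pmatrix}-1-Y&X\\-2X&\eta\end{pmatrix}+O(\epsilon).
$$

The infinitesimal rotation $\rho=(X,2Y)$ solves this equation up to the terms that break rotation symmetry:

$$
\rho'=B\rho+\delta\psi,\qquad \psi=n\big(\alpha Y^m,\ \beta XY^{m-1}\big)+O(\epsilon|Z|^m).
$$

With $w(t)=\exp(-\int_0^t\operatorname{tr}B)$, we obtain

$$
\big(w\det(\xi,\rho)\big)'=\delta\,w\det(\xi,\psi). \tag{S5}
$$

Suppose that a doubly tangent $\xi$ exists along a sequence $\epsilon\to0$. The limiting strong stable manifold is rotation invariant, so its imaginary tangent is $\rho_0=(X_0,2Y_0)$. We can therefore normalize $\xi$ so that $(X,Y,\xi)\to(X_0,Y_0,\rho_0)$ on bounded time intervals. Two uniform bounds control the tails.

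For $t\ge0$, the stable manifold estimates give $|Z|+|\xi|\le Ce^{-3t/4}$, and hence $w\le Ce^t$.

For $t\le0$, we have $Y>0$, so $w\le e^{-3|t|/4}$. By the proof of Lemma 1, $0<X\le1/8$ for $t\le-t_1$, with $t_1$ independent of $\epsilon$. In this range the cone $|\xi_1|\le|\xi_2|$ is forward invariant. It contains $\xi$, because $\xi$ is tangent to $W^u(0)$. Inside the cone $|\xi_2|'\ge-|\xi_2|/3$, so $|\xi|\le Ce^{|t|/3}$.

These bounds show that $w\det(\xi,\rho)$ vanishes at both ends. Equation (S5) then gives $\int w\det(\xi,\psi)\,dt=0$. The same bounds allow passage to the limit by dominated convergence, with $w\to e^{2t}X_0$.

Substitute $y=Y_0$, so that $X_0^2=y(2-y)$ and $e^{2t}=(2-y)/y$. The limit, divided by $n$, is

$$
\int_0^2\Big[\beta y^{m-\frac32}(2-y)^{\frac32}-2\alpha y^{m-\frac12}(2-y)^{\frac12}\Big]dy
=2^m\,\mathrm B\big(m-\tfrac12,\tfrac32\big)\,\frac{3\beta-2(n-2)\alpha}{m+1},
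$$

where $\mathrm B$ is Euler's beta function. This is nonzero by Eq. (S4), a contradiction. ∎

## 3. Proof of Theorem 1

Fix a small $\epsilon$. Choose $\tau_0$ to be the last zero of $\Delta$ if $n=7$, and the first zero if $n\ge9$. There are then values $\tau$ arbitrarily near $\tau_0$ with $\Delta>0$ in the first case and $\Delta<0$ in the second.

*Local passage.* Straighten the local invariant manifolds by equivariant coordinates $(s,u)$ tangent to $(Z_1,Z_2)$. Then

$$
s'=(-1+O(|s|+|u|))s,\qquad u'=(\eta+O(|s|+|u|))u,
$$

where the error terms are real $2\times2$ matrices. Take $h\ll\eta$ so small that $\Gamma$ meets the neighborhood $|s|,|u|\le h$ only in its two ends.

An orbit entering at $|s|=h$ with $u=u_0\ne0$ leaves at $|u|=h$. Comparing the two rates shows that it leaves with

$$
|s|\le|u_0|^2/h. \tag{S6}
$$

During the passage, $\arg u$ changes by at most $C\int(|s|+|u|)\,dt\le C'h/\eta$. We choose $h$ so that this is less than $1^\circ$.

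*Global passage.* Use coordinates $(\phi,s)$, with $\phi=\arg u$, on the exit section $|u|=h$. The orbit $\Gamma$ leaves at $(0,0)$. For $\tau$ near $\tau_0$, orbits leaving near this point next enter with $u=\Phi(\phi,s)$. Reflection symmetry gives $\Phi(-\phi,\bar s)=\overline{\Phi(\phi,s)}$, so

$$
\Phi=\sigma+iK\phi+O(\phi^2+|s|)
$$

with $\sigma(\tau)$ and $K(\tau)$ real. We have $\sigma(\tau_0)=0$, and $K(\tau_0)\ne0$ by Lemma 2.

The planar flow preserves orientation, so $\sigma$ and $\Delta$ have opposite signs. We can therefore make $|\sigma|$ arbitrarily small, with $\sigma<0$ for $n=7$ and $\sigma>0$ for $n\ge9$. In both cases the angles $\pm4\pi/n$ have representatives $\vartheta_\pm$ within $80^\circ$ of $\arg\sigma$. These are the angles by which $S^{\pm1}$ rotates $u$.

*Itineraries.* Fix $L$ with $\arctan(|K(\tau_0)|L)>89^\circ$. Let $\mathcal B$ be the box

$$
|\phi|\le L|\sigma|,\qquad |\operatorname{Re}s|,\ |\operatorname{Im}s|\le|\sigma|^{3/2}.
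$$

On $\mathcal B$ we have $\Phi=\sigma+iK\phi+O(|\sigma|^{3/2})$, which does not vanish. The return map $(\hat\phi,\hat s)$ to the exit section is therefore continuous, with $\hat\phi$ real valued. For small $|\sigma|$ it has two properties:

- By Eq. (S6), $|\hat s|=O(\sigma^2)<|\sigma|^{3/2}$.
- On one of the faces $\phi=\pm L|\sigma|$ we have $\hat\phi-\arg\sigma>87^\circ$, and on the other $\hat\phi-\arg\sigma<-87^\circ$.

These are covering relations in the sense of Ref. [17]. Given an $N$-periodic sequence of steps $\varepsilon_i=\pm1$, consider on $\mathcal B^N$ the cyclic system

$$
\hat\phi(\phi_i,s_i)-\vartheta_{\varepsilon_i}-\phi_{i+1}=0,\qquad
\zeta^{-\varepsilon_i}\hat s(\phi_i,s_i)-s_{i+1}=0 .
$$

The first expression has opposite signs on the two faces of $\phi_i$. The real and imaginary parts of the second have opposite signs on the corresponding faces of $s_{i+1}$. The Poincaré–Miranda theorem gives a solution.

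By equivariance, this is an orbit with the prescribed steps. It is periodic up to a rotation, and hence periodic. An arbitrary sequence of steps is a limit of periodic ones, so it is realized by compactness of $\mathcal B$.

The points that realize such sequences form a compact set. On it, the first-return map to $\bigcup_kS^k\mathcal B$ factors onto the full shift on two symbols, and the return times are bounded. The flow therefore has positive topological entropy. The variational principle and Ruelle's inequality [18] give an ergodic measure with a positive Lyapunov exponent.

The two properties above are strict inequalities on compact sets, so they persist on an open set of parameters. Finally, $v$ and $\mu$ are both $O(\epsilon)$. ∎

## 4. Proof of Theorem 2

We work at the point (3), and show that $a$ is nonzero by reduction modulo a prime.

*The recursion.* In the Taylor expansion of the center manifold, treat $z_1,z_2,\bar z_1,\bar z_2$ as independent. Discard monomials of degree above $m$, and those divisible by $\bar z_1$, $\bar z_2$ or $z_1^2$. The surviving monomials $z_2^k$ and $z_1z_2^{k-1}$ multiply $e_{2k}$ and $e_{2k-1}$.

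For $2\le k\le m$, the only critical modes among these are $e_{2m}=e_{-1}$ and $e_{2m-1}=e_{-2}$. The invariance equation thus reduces to

$$
f(v)=a\,z_2^m\,e_{-1}+b\,z_1z_2^{m-1}\,e_{-2}. \tag{S7}
$$

It determines the coefficients of $v$ successively, by division by noncritical eigenvalues, and then determines $a$ and $b$.

*Integrality.* Let $p$ be a prime dividing $m$, so that $p\nmid n$. Choose a homomorphism $\mathbb Z[\zeta]\to\overline{\mathbb F}_p$. It may send $\zeta$ to any primitive $n$th root of unity. Let $R$ be the localization of $\mathbb Z[\zeta]$ at its kernel.

Since $n$ is odd, $\zeta^k\pm1$ are units of $R$ whenever $n\nmid k$. The identities

$$
\frac\gamma2=\frac{\zeta^2}{(1+\zeta)(1+\zeta^3)},\qquad 2c_k-2c_l=\zeta^{-k}(\zeta^{k+l}-1)(\zeta^{k-l}-1)
$$

show that $\gamma/2$ and all noncritical $2\lambda_k$ are units, and that $2\nu\in R$. The element $2c_1=\zeta^{-1}(1+\zeta^2)$ is also a unit.

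Write $z^{[k]}=z^k/k!$. A *Hurwitz series* is a series $\sum A_kz^{[k]}$ with $A_k\in R$, and similarly in two variables. These series form a ring. If $y$ is one without constant term, then so is $y^k/k!$ for $k\ge1$. Hence $\log(1+y)$ and $\tanh y$ are Hurwitz series, because both functions have integer derivatives at zero.

Multiply Eq. (S7) by 2 and write $\gamma D=(\gamma/2)(2D)$. Induction on the degree shows that $v$ is a Hurwitz series, and that $2\,m!\,a$ and $2(m-1)!\,b$ lie in $R$. Since $p\mid m$ and $n-2=2m-1$, reduction gives

$$
2\,m!\,[2(n-2)c_1a-3b]\equiv-(2c_1)(2\,m!\,a).
$$

Therefore **$n$ is admissible as soon as $2\,m!\,a\not\equiv0$ for one such homomorphism.**

From now on set $z_1=0$ and absorb $e_2$ into $z=z_2$. Then $v=\sum_{k<m}A_kz^{[k]}$ with $A_1=1$, and $f(v)=m!\,a\,z^{[m]}$.

*Powers of two.* Let $m$ be a power of two and $p=2$. Then $\tanh y\equiv y$ and $\log(1+v)\equiv v+v^2/2$. For a power of two $k\ge2$, the numbers $\binom ki$ with $0<i<k$ are even, while $\frac12\binom k{k/2}$ is odd. The coefficient of $z^{[k]}$ in $2f(v)$ is therefore congruent to

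$$
2\lambda_{2k}A_k+\tfrac\gamma2(\zeta^{2k}-\zeta^{-2k})^2A_{k/2}^2 .
$$

It vanishes for $k<m$, so $A_1,A_2,A_4,\dots,A_{m/2}$ are all units. For $k=m$ the first term is absent, and $2\,m!\,a$ is a unit.

*A large odd prime factor.* Let $m=Jp$ with $p$ odd and $p>J$. Reduce Hurwitz series modulo $p$, truncate above degree $m$, and divide by the ideal $(z)$. This ideal is spanned by the $z^{[k]}$ with $p\nmid k$. By Lucas' theorem, the resulting map $\pi$ sends $z^{[lp]}$ to $W^l/l!$ in $\overline{\mathbb F}_p[W]/(W^{J+1})$.

Write a Hurwitz series without constant term as $y=y_0+zU$, where $y_0$ contains only the terms $z^{[lp]}$ and $U$ is a Hurwitz series. Then $F(y)=\sum_kF^{(k)}(y_0)U^kz^{[k]}$. Since $W^p=0$, we have $\pi(U^p)=y'(0)^p$, and so

$$
\pi F(y)=\sum_{l\le J}F^{(lp)}(\pi y)\,\frac{(y'(0)^pW)^l}{l!}.
$$

For the logarithm, Wilson's theorem gives

$$\pi\log(1+y)=\log(1+\pi y)-y'(0)^pW.$$

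For $\tanh$, differentiation acts on $T=\tanh y$ as the derivation $\partial=(1-T^2)\,d/dT$. It multiplies $(1+T)/(1-T)$, a generator of $\mathbb F_p(T)$, by 2. As $\partial^p$ is also a derivation and $2^p\equiv2$, we have $\partial^p\equiv\partial$. Hence

$$\pi\tanh y=\tanh(\pi y+y'(0)^pW).$$

Put $\omega=\zeta^p$ and $q=\omega^2$, so that $\zeta=q^{-J}$. On $W^l$, the operators $M$ and $D$ have eigenvalues $M_l=(q^l+q^{-l})/2$ and $d_l=(q^l-q^{-l})/2$. With $V=\pi v$, the two rules give

$$
\pi\tanh(\gamma D\log(1+v))=\tanh\big(\chi W+\gamma D\log(1+V)\big),\qquad \chi=(\gamma^p-\gamma)d_1 .
$$

Since $2/\gamma=(2c_1)^2+2c_1-2$,

$$
(2/\gamma)^p-2/\gamma\equiv(2c_p-2c_1)\big(1+\omega+\omega^{-1}+\omega^{2J}+\omega^{-2J}\big). \tag{S8}
$$

The first factor is a unit. Thus $\chi\equiv0$ for at most $4J$ choices of $\omega$.

When $\chi\not\equiv0$, rescale $W$ by $\chi$ and write $V=\sum_{l<J}V_lW^l$. Let $N_l$ be the coefficient of $W^l$ in

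$$
(1+V)\tanh\big(W+\gamma D\log(1+V)\big)-\gamma DV.
$$

It depends only on $V_1,\dots,V_{l-1}$. Equation (S7) becomes

$$
\Lambda_lV_l=d_lN_l\quad(l<J),\qquad m!\,a\equiv-J!\,\chi^Jd_JN_J, \tag{S9}
$$

where $\Lambda_l=-\gamma(M_l-c_1)(M_l-c_2)$. The elements $d_J$ and $\Lambda_l$ with $l<J$ are nonzero.

If $J=1$, then $N_1=1$, and the last factor in Eq. (S8) vanishes only when $\omega^5=1$. This is impossible for $n\ge7$. So $n$ is admissible whenever $m$ is an odd prime.

For $J\ge2$, regard $q$ as an indeterminate, with $c_1=M_J$, $c_2=M_{2J}$ and $\gamma=1/(c_1+c_2)$. The recursion then defines $N_J\in\mathbb F_p(q)$. We show that it is nonzero and has few zeros.

Write $\tanh W=\sum t_lW^l$. As $q\to\infty$, we have $\gamma\sim2q^{-2J}$, $\Lambda_l\sim-q^J/2$ and $d_l\sim q^l/2$. Induction gives

$$V_l=-t_lq^{l-J}+O(q^{l-J-1}),$$

while the coefficients of $\gamma D\log(1+V)$ are $O(q^{-J-1})$. Therefore

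$$
N_J=t_J-t_{J-1}q^{-1}+O(q^{-2}).
$$

Let $l$ be the odd member of $\{J-1,J\}$, and put $T_J=l!\,|t_l|$. This tangent number is an integer with $1\le T_J\le J^J$. If $p\nmid T_J$, then $N_J\ne0$.

At each point of the projective line, let $r\ge0$ be the largest pole order among $\gamma$, the $d_l$ with $l\le J$, and the $1/\Lambda_l$ with $l<J$. These functions have degrees at most $4J$, $2J$ and $10J$ respectively. So $r$, summed over all points, is at most $12J^2$.

We claim that $N_l$ has pole order at most $(8l-8)r$, and $V_l$ at most $(8l-6)r$. This holds for $l=1$. If it holds below $l$, then for $i<l$ the $i$th coefficients of $V$ and of $W+\gamma D\log(1+V)$ have pole order at most $(8i-4)r$. Now $N_l$ is a linear combination of two kinds of terms:

- products of at least two of these coefficients, with total index $l$;
- $\gamma d_l$ times products of at least two of the $V_i$, with total index $l$.

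This gives the bound for $N_l$, and Eq. (S9) gives the bound for $V_l$.

Hence $N_J$ has at most $96J^2(J-1)$ poles, and so at most that many zeros. As the homomorphism varies, $\omega$ and $q$ each run through all $\varphi(n)$ primitive $n$th roots of unity, where $\varphi$ is Euler's function. Counting also the zeros of $\chi$, we conclude that **$n=2Jp+1$ is admissible if**

$$
p>J,\qquad p\nmid T_J,\qquad \varphi(n)\ge100J^3. \tag{S10}
$$

*Density.* Fouvry [19] proved that there are $\vartheta>2/3$ and $c>0$ with the following property. For all large $x$, at least $cx/\ln x$ primes $n\le x$ are such that $n-1$ has a prime factor $p>n^\vartheta$.

For these primes, $J=(n-1)/(2p)<n^{1-\vartheta}$. The first and third conditions in Eq. (S10) thus hold once $n$ is large. For each $J$, at most $J$ primes $p>J$ divide $T_J\le J^J$. The second condition therefore fails for at most $\sum_{J\le x^{1/3}}J\le x^{2/3}$ of these $n\le x$.

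The admissible primes consequently have positive lower density among the primes, and the sum of their reciprocals diverges. The upper density of the integers divisible by none of them is at most $\prod(1-1/n)=0$, where the product runs over the admissible primes. ∎

## 5. Proof of Theorem 3

Fix $j$ and put $y_i=x_{j+i}-x_{j-i}$. This is the difference between a solution and its reflection. Hence $\dot y=A(t)y$, where $A$ is an average of Jacobians of Eq. (1). Also $y_{-i}=-y_i$.

For $n=3$ and $n=4$, the system reduces to a scalar homogeneous equation for $y_1$. So $y_1$ vanishes either identically or never.

For $n=5$ and $n=6$, Eq. (1) gives $A_{i,i\pm1}>0$ and $A_{i,i\pm2}<0$, and all other off-diagonal entries vanish. The system reduces to one for $(y_1,y_2)$. Its off-diagonal entries are:

- for $n=5$: $A_{12}-A_{13}$ and $A_{21}-A_{24}$, because $y_3=-y_2$ and $y_4=-y_1$;
- for $n=6$: $A_{12}$ and $A_{21}$, because $y_3=0$ and $y_4=-y_2$.

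All of these are positive, so the system is cooperative [20]. Suppose that $y_1(t_0)=0$. If $y_2(t_0)=0$, then $y\equiv0$. Otherwise, both components have strictly the sign of $y_2(t_0)$ for all $t>t_0$. Thus $y_1$ has at most one zero.

Finally, the eigenvalues (2) are real, and for $n\le6$ at most one pair $\pm k$ is neutral. The center manifold therefore has dimension at most two. For nearby parameters, it contains every solution that stays near the uniform state for all time [15]. By the Poincaré–Bendixson theorem, each ergodic measure on it is supported on an equilibrium or a periodic orbit. The entropy is therefore zero. ∎
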